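\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}

\title[Oriented versus standard shadowing]{Oriented versus standard shadowing:
H\"older density in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oriented shadowing for a flow admits all increasing changes of time, while
standard shadowing admits only those with slopes close to one. We prove that, on
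every closed manifold of dimension at least two, a $C^1$ vector field can be
approximated by $C^\infty$ fields with oriented but without standard shadowing if
and only if it has a zero. The approximation takes place in $C^\alpha$ for every
$\alpha<1$, and is in general impossible in $C^1$. This extends a theorem of Jain,
Oprocha and Rego on oriented surfaces and the $C^0$ topology. In dimension at
least three all singularities of our examples are hyperbolic. On surfaces exactly
one is not, which is optimal because the two properties agree for surface flows
with finitely many singularities. A main step is to show that structurally stable
vector fields are dense in all these H\"older topologies.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has the shadowing property when each of its approximate
trajectories stays close to a true one for all time. For a flow, the true
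trajectory must be allowed to run on its own clock, and the resulting property
depends on which clocks are admitted. \emph{Oriented shadowing} admits every
increasing homeomorphism of $\R$. \emph{Standard shadowing} admits only those
whose difference quotients are close to one.

Komuro \cite{Ko} showed that the two properties agree for flows without
singularities and asked whether they always do. Tikhomirov \cite{Ti} found a
counterexample on $\mathbb S^2\times\mathbb S^2$. Its singularities are
hyperbolic, but the field is $C^1$ and not $C^{1+\alpha}$. Murakami proved the
equivalence when there are finitely many singularities, each Lyapunov stable in
one direction of time \cite{Mu1}, and for surface flows whose nonwandering set is
a finite union of singularities and periodic orbits \cite{Mu2}. Recently Jain,
Oprocha and Rego \cite{JOR} constructed $C^\infty$ counterexamples, with
infinitely many degenerate singularities, on every closed oriented surface. They
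proved that counterexamples are $C^0$-dense among the $C^1$ fields with a zero.
They also asked for an analogue in higher dimensions \cite[Question~2]{JOR}, and
whether finiteness of the singular set restores the equivalence on surfaces
\cite[Question~1]{JOR}. We answer both questions and find the optimal topologies
for the density statement.

Let $M$ be a closed connected manifold, embedded in a Euclidean space. A
\emph{modulus} is a continuous increasing function $\mu$ with $\mu(0)=0$ and
$\mu(t)/t\to\infty$ as $t\to0$. For a $C^1$ vector field $X$ put
\[
\|X\|_\mu=\sup_x|X(x)|+\sup_{x\ne y}\frac{|X(x)-X(y)|}{\mu(d(x,y))}.
\]
The choice $\mu(t)=t^\alpha$ with $0<\alpha<1$ gives the $C^\alpha$ norm.

\begin{mainthm}\label{A}
Let $M$ be a closed manifold of dimension $n\ge2$ and let $\mu$ be a modulus. A
$C^1$ vector field on $M$ is a $\|\cdot\|_\mu$-limit of $C^\infty$ fields with
oriented but without standard shadowing if and only if it has a zero. The
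approximating fields can be chosen so that
\begin{enumerate}[(a)]
\item all their singularities are hyperbolic, if $n\ge3$;
\item all their singularities but one are hyperbolic, if $n=2$.
\end{enumerate}
\end{mainthm}

The condition on $\mu$ cannot be relaxed to allow $\mu(t)=t$. Indeed, a gradient
Morse--Smale field has zeros, and all $C^1$-close fields have standard shadowing.
Part (a) shows that neither the low regularity in \cite{Ti} nor the degenerate
singularities in \cite{JOR} are needed, already in dimension three.

The density proof in \cite{JOR} uses the density of Morse--Smale fields, which is
special to surfaces. We replace it by the following result.

\begin{mainthm}\label{B}
On a closed manifold of dimension at least two, and for every modulus $\mu$, each
$C^1$ vector field is a $\|\cdot\|_\mu$-limit of $C^\infty$ fields satisfying
Axiom~A and the strong transversality condition.
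\end{mainthm}

For the $C^0$ topology this goes back to Smale \cite{Sm} and Shub \cite{Sh} for
diffeomorphisms, and to Zeeman \cite{Ze} and de Oliveira \cite{Ol} for flows. We
use their idea of pushing orbits towards the skeleta of a fine cell
decomposition, but not their theorems. The additional difficulty is to keep the
$C^1$ norm bounded as the mesh tends to zero. We achieve this with a random
perturbation and the Lov\'asz local lemma.

Our last result shows that the exceptional singularity in Theorem~\ref{A}(b) is
unavoidable.

\begin{mainthm}\label{C}
A continuous flow with finitely many singularities on a closed surface has
oriented shadowing if and only if it has standard shadowing.
\end{mainthm}

Section~\ref{s:prelim} contains definitions and basic tools.
Section~\ref{s:stable} proves Theorem~\ref{B}. Section~\ref{s:examples} builds
the examples and proves Theorem~\ref{A}. Section~\ref{s:surfaces} proves
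Theorem~\ref{C}.

\section{Preliminaries}\label{s:prelim}

Let $\phi$ be a continuous flow on $M$. We write $O^+(x)$ and $O^-(x)$ for the
half-orbits of $x$, and $W^s(Z)$ and $W^u(Z)$ for the points converging to a set
$Z$ in forward and in backward time. We put $\T=\R/\Z$.

\begin{definition}
Let $I$ be a closed interval. A continuous map $\xi\colon I\to M$ is a
\emph{$\delta$-pseudo-orbit} if $d(\xi(t+s),\phi_s(\xi(t)))\le\delta$ whenever
$t,t+s\in I$ and $|s|\le1$. It is \emph{$\eps$-traced} by $z$ if there is an
increasing homeomorphism $h$ of $\R$ with $h(0)=0$ and
$d(\xi(t),\phi_{h(t)}(z))\le\eps$ on $I$. It is \emph{strongly} $\eps$-traced if,
in addition, all difference quotients of $h$ lie in $[1-\eps,1+\eps]$. The flow
has \emph{oriented} (\emph{standard}) \emph{shadowing} if for every $\eps>0$
there is $\delta>0$ such that all $\delta$-pseudo-orbits are (strongly)
$\eps$-traced.
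\end{definition}

A chain of orbit pieces with small jumps is uniformly close to a pseudo-orbit in
this sense, and conversely. So these are the properties studied in
\cite{Ko,JOR}. A pseudo-orbit on $I$ can be prolonged to $\R$ by true orbits.

A \emph{fine sequence} is a sequence of $\delta_k$-pseudo-orbits $\xi_k$ with
$\delta_k\to0$. It is \emph{(strongly) traced} by points $z_k$ if $\xi_k$ is
(strongly) $\eps_k$-traced by $z_k$ with $\eps_k\to0$. Oriented (standard)
shadowing holds if and only if every fine sequence has a (strongly) traced
subsequence, and then every fine sequence is itself (strongly) traced. We pass to
subsequences freely. If $\xi_k(t_k)\to x$, then $\xi_k(t_k+t)\to\phi_t(x)$
locally uniformly in $t$.

\begin{lemma}\label{l:isol}
Let $\Lambda$ be the largest invariant subset of a compact set $Q$, and let
$\xi_k\colon I_k\to M$ be a fine sequence with values within $o(1)$ of $Q$. For
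every $\eta>0$ there is $L$ such that, for large $k$, $d(\xi_k(t),\Lambda)<\eta$
whenever $[t-L,t+L]\subset I_k$.
\end{lemma}

\begin{proof}
Otherwise a limit point outside $\Lambda$ has its whole orbit in $Q$.
\end{proof}

Suppose that two curves stay $\eta$-close to a smooth circle, and that their
lifted angular coordinates are $\eta$-close to increasing homeomorphisms onto the
same interval. Then they are $O(\eta)$-close after an increasing change of
parameter. We call this \emph{matching by angle}. It applies in particular to
fine sequences near a periodic orbit.

Adapting a notion of Akin \cite{Ak}, call $x$ \emph{forward chain continuous} if
every fine sequence on $[0,\infty)$ with $\xi_k(0)\to x$ is traced by every
sequence $z_k\to x$. Backward chain continuity is defined symmetrically. All
points in the basin of a hyperbolic sink or attracting periodic orbit are forward
chain continuous; in the second case one matches by angle.

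Let $p$ be a singularity, $x\in W^s(p)\setminus\{p\}$ and
$y\in W^u(p)\setminus\{p\}$. A \emph{passage} from $x$ to $y$ is a fine sequence
$\xi_k\colon[0,S_k]\to M$ with $S_k\to\infty$, $\xi_k(0)\to x$ and
$\xi_k(S_k)\to y$, such that for every $\eta>0$ there is $L$ with
$\xi_k([L,S_k-L])\subset B_\eta(p)$ for large $k$. By Lemma~\ref{l:isol} the last
condition is automatic inside an isolating neighborhood of $p$. A passage is
\emph{exact} if it consists of orbit segments.

\begin{lemma}\label{l:pass}
An exact passage from $x$ to $y$ traces every passage from $x$ to $y$, with
endpoints corresponding. If the lengths are equal, one can take $h(t)=t$.
\end{lemma}

\begin{proof}
Use slope one during the first and last $L$ units of time, and an affine map in
between, where both curves lie in $B_\eta(p)$.
\end{proof}

In the same way, a fine sequence on $[0,\infty)$ with $\xi_k(0)\to x$ that stays
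in an isolating neighborhood of $p$ is traced by $x$, with $h(t)=t$.

We shall use the classical \emph{Cherry cell} \cite{PM}. In a flow box with
coordinates $(v,u)\in\R^{n-1}\times\R$, replace $\partial_u$ by
$(1-a)\partial_u-a\,v\cdot\partial_v$. Here $a$ is a radial bump function of
$(v,u)$ with maximum $2$, whose radial derivative is negative where $0<a<2$.
This creates a hyperbolic sink and a hyperbolic saddle with one-dimensional
unstable manifold. One unstable separatrix goes to the sink and the other leaves
the box. Since $|v|$ decreases along orbits, the rotational symmetry gives a
closed ball $\Delta$ in the entrance face with the following properties. Orbits
through $\Int\Delta$ go to the sink, orbits through $\partial\Delta$ go to the
saddle, and all others cross the box. After a change of coordinates, $\Delta$ can
be any prescribed smooth ball. Reversing time gives a cell with a source.

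By a \emph{structurally stable} field we mean one satisfying Axiom~A and strong
transversality; see \cite{Ro}. Its singularities are hyperbolic, and it has
standard shadowing by Pilyugin's theorem \cite{Pi}. A \emph{conormal orbit} of a
field $Y$ is an orbit of the induced flow on $T^*M$ that lies over a regular
orbit and consists of nonzero covectors annihilating $Y$. The next lemma is a
version of Ma\~n\'e's criterion \cite{Ma}.

\begin{lemma}\label{l:mane}
Suppose that the singularities of a smooth field $Y$ are hyperbolic and isolated
in the chain recurrent set. If no conormal orbit is bounded, then $Y$ is
structurally stable.
\end{lemma}

\begin{proof}
The rest of the chain recurrent set is a compact invariant set $Z$ without
singularities, on which the flow is chain recurrent. By Selgrade's theorem
\cite{Se}, a linear flow over such a base with no nonzero bounded orbit is
hyperbolic. Apply this to the annihilator of $Y$ over $Z$. By duality the linear
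Poincar\'e flow over $Z$ is hyperbolic, so $Z$ is a hyperbolic set \cite{Do}.
Hence Axiom~A holds \cite{FS}. If the stable and unstable manifolds of a regular
orbit were not transverse, a nonzero covector annihilating both tangent spaces
would have a bounded conormal orbit.
\end{proof}

\section{Structural Stability in H\"older Topologies}\label{s:stable}

Say that $X_k\to X$ \emph{boundedly} if the convergence is uniform and the $C^1$
norms are bounded. Since
$|W(x)-W(y)|\le\min\{\operatorname{Lip}(W)\,d(x,y),\,2\sup|W|\}$, bounded
convergence implies convergence in $\|\cdot\|_\mu$. The proof of Theorem~\ref{B}
has three parts.
\begin{enumerate}
\item We enclose the singularities in a simple trapping region.
\item On finitely many cross-sections we push orbits towards the skeleta of a
grid of mesh $\rho$, with a strength $N$, and then displace them at random.
\item We show that for one value of $N$ and all small $\rho$, some choice of the
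displacements leaves no bounded conormal orbit.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{B}]
On closed surfaces, orientable or not, smooth Morse--Smale fields are $C^1$-dense
\cite{PM,Pu}. So let $n\ge3$ and $d=n-1$. After a $C^1$-small change, $X$ is
smooth, and is linear and hyperbolic in a chart around each zero.

\medskip\noindent\emph{Trapping the singularities.}
Inside the unit ball of $\R^n$ take a regular neighborhood $B_0$ of a wedge of
$g$ circles. It carries a gradient field pointing strictly inwards, with one
sink, $g$ saddles of unstable dimension one, and no saddle connection. The total
index is $(-1)^n(1-g)$. Given a zero of $X$, choose $g\in\{0,2\}$ so that this
equals its index. The complement of $B_0$ in the ball is connected, because
$n\ge3$. By Hopf's extension theorem the field extends to a smooth field $V$ on
$\R^n$ that has no zero outside $B_0$ and equals the linear part of $X$ outside
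the unit ball. Replace $X$ near the zero by $rV(x/r)$. As $r\to0$ these fields
converge to $X$ boundedly.

We may therefore assume that all zeros of $X$ lie in a compact trapping domain
$B$, possibly empty, each component of which is as above. The stable manifolds of
the saddles cut $\partial B$ in a closed hypersurface $H$ of $\partial B$. Let
$\mathcal S_B$ be the set of covectors on $\partial B$ that are zero or conormal
to $H$. If a conormal orbit is bounded in forward time and meets $\partial B$,
then its restriction to $\partial B$ lies in $\mathcal S_B$. A regular orbit
contained in $B$ converges to a sink, so it carries no bounded conormal orbit.

\medskip\noindent\emph{The perturbation.}
Backward orbits of points of $M'=M\setminus\Int B$ stay in $M'$, where $X$ has no
zero. Choose $\tau>0$ so that all periods exceed $10\tau$. There are pairwise
disjoint transversal discs $D_1,\dots,D_m\subset M\setminus B$, each identified
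with $[-3,3]^d$, such that
\begin{enumerate}[(i)]
\item every orbit segment of duration $\tau$ in $M'$ meets the \emph{core}
$(-1,1)^d$ of some $D_j$;
\item no orbit segment of duration $10\tau$ meets the same $D_j$ twice.
\end{enumerate}
Indeed, (ii) holds for all small discs, and (i) is achieved by compactness. To
make the discs disjoint, cover each in turn by cores of much smaller cubes, and
slide these along the flow by distinct small times so that they miss the earlier
ones. Thicken the discs to disjoint flow boxes $U_j\cong D_j\times[0,\tau']$ with
$\tau'<\tau$, missing $B$.

Fix cutoffs $\chi_1,\chi_2$ supported in $(-3,3)^d$, with $\chi_1=1$ on the core
and $\chi_2=1$ near $\supp\chi_1$. Fix a compactly supported smooth $\psi\ge0$
with $\sum_{z\in\Z^d}\psi(x-z)=1$. Let $\gamma_T$ be the flow on $\R^d$ of
\[
\sigma(x)=-(\sin2\pi x_1,\dots,\sin2\pi x_d).
\]
For $N\ge1$ and $0<\rho<1$, let $P$ be the time-$N$ map of the field
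$\rho\chi_1(x)\sigma(x/\rho)$, and put
\[
E_j(x)=x+\rho\,\chi_2(x)\sum_{z\in\Z^d}\psi(x/\rho-z)\,v_{j,z}.
\]
The vectors $v_{j,z}$ are independent and uniformly distributed in a fixed ball,
so small that $E_j-\mathrm{id}$ is always $\frac12$-Lipschitz.

Define $Y$ by adding to $X$ in each $U_j$ a field tangent to the slices. In the
first half of the box, add $N\rho\chi_1(x)\sigma(x/\rho)$ times a bump function
of time with integral one. In the second half, add the generator of the
straight-line isotopy from the identity to $E_j$, made stationary near its ends.
The holonomy across $U_j$ becomes $E_j\circ P$. The added field is $O(N\rho)$ in
$C^0$ and $O(N)$ in $C^1$. Thus for fixed $N$ we have $Y\to X$ boundedly as
$\rho\to0$, whatever the values of $v=(v_{j,z})$.

The hyperplanes $x_i\in\rho\Z$ are invariant under the flow defining $P$. So each
box displaces orbits by $O(\rho)$, and $Y$-orbit segments of duration $4\tau$
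stay within $C\rho$ of $X$-orbit segments, with $C$ independent of $N$, $\rho$
and $v$.

\medskip\noindent\emph{The bad events.}
When a conormal orbit of $Y$ crosses a box, it restricts to a covector on the
entrance face, the \emph{input}, and to one on the middle slice, the
\emph{output}. The output is the image of the input under $P$. An output and the
next input are related by $E_j$ and a holonomy of $X$ of bounded duration, so
their norms are comparable, uniformly in $N$, $\rho$ and $v$. Hence a bounded
conormal orbit can be scaled so that all its inputs and outputs have norm at most
$1$ and some output has norm at least a fixed $c>0$.

Let $\mathcal B_{j,z}$ be the event that some conormal orbit of $Y$ has the
following properties. It has an output in $U_j$ of norm at least $c$, based in
the cube $\rho(z+[0,1]^d)$. Within time $3\tau$ of this output, all its inputs
and outputs have norm at most $1$, and its restriction to $\partial B$, if any,
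lies in $\mathcal S_B$. This event is a projection of a Borel set, hence
Lebesgue measurable. It depends only on the variables $v_{j',z'}$ located within
$O(\rho)$ of one $X$-orbit segment. So it is independent of the family of all but
at most $D$ other such events, where $D$ does not depend on $N$ or $\rho$.

\begin{claim}\label{c:prob}
$\displaystyle\lim_{N\to\infty}\limsup_{\rho\to0}\max_{j,z}
\mathbb P(\mathcal B_{j,z})=0$.
\end{claim}

\begin{proof}
Define two subsets of $T^*\R^d$ by
\begin{align*}
\mathcal S&=\{(x,\zeta):\zeta_i=0\text{ whenever }x_i\notin\Z+\tfrac12\},\\
\mathcal U&=\{(y,\eta):\eta_i=0\text{ whenever }y_i\notin\Z\}.
\end{align*}
Each is the union of the conormal bundles of countably many affine subspaces. The
map $\gamma_T$ acts on each coordinate separately. As $T\to\infty$, the
derivative of each factor tends to zero locally uniformly off $\Z+\frac12$, and
that of its inverse does so off $\Z$. This gives:
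\begin{itemize}
\item[$(*)$] if $T_k\to\infty$, and $\gamma_{T_k}$ maps covectors converging to
$(x,\zeta)$ to covectors converging to $(y,\eta)$, then $(x,\zeta)\in\mathcal S$
and $(y,\eta)\in\mathcal U$.
\end{itemize}

Suppose that the claim fails. Then there are $N_k\to\infty$, numbers $\rho_k$
tending to zero as fast as we wish, and events
$\mathcal B_k=\mathcal B_{j,z_k}$ with probabilities bounded away from zero.
Assume that $\rho_kz_k\to a\in D_j$. List the crossings of the $X$-orbit of $a$
with the discs within time $3\tau$. Extend the charts slightly beyond the discs,
and let $a_{i,k}$ be the corresponding crossing points of the $X$-orbit of
$\rho_kz_k$. We may assume that
\[
T_{i,k}:=N_k\chi_1(a_{i,k})\longrightarrow T_i\in[0,\infty].
\]
Call a crossing \emph{stiff} if $T_i=\infty$. Crossings of cores are stiff. Let
the \emph{initial} crossing be the last stiff one at or before $a$. Let the
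\emph{final} crossing be the first stiff one after $a$, or the crossing of
$\partial B$ if that comes first. By (i), both occur within time $2\tau$ of $a$.
By (ii), the crossings from the initial to the final one are on distinct discs.

At each crossing, center the coordinates at the point of $\rho_k\Z^d$ nearest to
$a_{i,k}$, magnify them by $1/\rho_k$, and re-index the variables accordingly.
All relevant orbits now lie in a fixed bounded region, and the events
$\mathcal B_k$ depend on one fixed finite family $v$ of variables. Along a
subsequence, the holonomies of $X$ between crossings converge in $C^1$ to
invertible affine maps, and the cutoffs converge to constants. We choose $\rho_k$
so small in terms of $N_k$ that the magnified $P$ and $\gamma_{T_{i,k}}$ differ
by at most $1/k$ on all covectors of norm at most $1$ over this region.

For each $v$, the map from the initial output to the final input therefore
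converges in $C^1$ to a smooth diffeomorphism $\Phi_v=\Phi_v'\circ E_v$. Here
\[
E_v(y)=y+\sum_z\psi(y-z)v_z
\]
involves the variables of the initial disc, where $\chi_2=1$. The map $\Phi_v'$
does not involve those variables. It is composed of affine maps, maps
$\gamma_{T_i}$ with $T_i<\infty$, and displacements on other discs. Since
$\sum_z\psi(y-z)=1$, the map $v\mapsto\Phi_v(y)$ is a submersion for each $y$ in
the region. By the parametric transversality theorem, for almost every $v$ the
map $\Phi_v$ sends every subspace defining $\mathcal U$ transversally to every
subspace defining $\mathcal S$. It then maps no nonzero element of $\mathcal U$
into $\mathcal S$. If the final crossing is on $\partial B$, replace $\mathcal S$
by the limit of the magnified sets $\mathcal S_B$. This is the zero section
together with the conormal bundle of at most one affine hyperplane, so the same
conclusion holds.

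Suppose that such a $v$ lies in infinitely many $\mathcal B_k$, and pass to a
limit of the corresponding covectors. By $(*)$, the initial output lies in
$\mathcal U$ and the final input lies in $\mathcal S$. The latter is the image of
the former under $\Phi_v$. They are nonzero, because the output at $a$ has norm
at least $c$ and is the image of the initial output under a diffeomorphism. This
is a contradiction. Thus almost every $v$ lies in only finitely many
$\mathcal B_k$, and $\mathbb P(\mathcal B_k)\to0$.
\end{proof}

The Lov\'asz local lemma \cite[Chapter~5]{AS} states that finitely many events
can be avoided simultaneously if each has probability at most $1/(e(D+1))$ and is
independent of the family of all but $D$ others. By Claim~\ref{c:prob} we can fix
$N$ so that this applies for all small $\rho$. For a value of $v$ avoiding every
$\mathcal B_{j,z}$, the field $Y$ has no bounded conormal orbit. Since $Y=X$ near
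$B$, its zeros are hyperbolic and isolated in the chain recurrent set. So $Y$ is
structurally stable by Lemma~\ref{l:mane}, and $Y\to X$ boundedly as $\rho\to0$.
\end{proof}

\section{Standard vs Oriented Shadowing in Every Dimension}\label{s:examples}

We first describe the local objects that will be inserted near a zero.

\begin{definition}
A \emph{model} is a compactly supported $C^\infty$ vector field on $\R^n$
together with a compact set $Q$, a hyperbolic sink or attracting periodic orbit
$A$, and a set $R$ that is a hyperbolic source or is empty. We require that $A$
and $R$ miss $Q$, and the following.
\begin{itemize}
\item[(M1)] The largest invariant subset $\Lambda$ of $Q$ lies in $\Int Q$.
Orbits leave $Q$ only through a compact set $\partial^+\subset W^s(A)$, and enter
it only through a compact set $\partial^-\subset W^u(R)$.
\item[(M2)] Every fine sequence in $Q$ has a traced subsequence.
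\item[(M3)] Some fine sequence in $Q$ is not strongly traced.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:plane}
There is a model in $\R^2$ with exactly one non-hyperbolic singularity in $Q$.
\end{theorem}

\begin{proof}
In polar coordinates $(r,\theta)$, $\theta\in\T$, start with
$\partial_\theta+f(r)\partial_r$. Here $f$ is smooth and equals $-r$ near $0$.
Its zeros in $(0,3]$ are $r=1$ and a sequence of simple zeros that accumulates at
$1$ from both sides and nowhere else. We require the outermost one to give an
attracting periodic orbit $A$, and we cut the field off beyond $r=3$. Let $Q$ be
a closed disc whose boundary circle lies between $A$ and the next periodic orbit.
Then (M1) holds with $R=\emptyset$.

Let $L$ be the circle $r=1$ and let $p$ be its point with $\theta=0$. Call the
open annulus between two consecutive hyperbolic periodic orbits a \emph{ring}.
Label a sequence of rings converging to $L$ by elements of
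$\{1,2,\dots,\infty\}$, using each label infinitely often. In a ring with label
$\infty$, insert a Cherry cell with a sink. In a ring with finite label $l$,
insert a Cherry cell with a source, follow an orbit from this source for $l$
turns, and insert a Cherry cell with a sink around the point reached. Choose the
flow boxes so that they converge to $p$, no orbit returns to a box, and the
second box of a ring lies in the basin of the source. No saddle connection is
created.

The resulting field is smooth off $p$. Multiply it by a function that is smooth
and positive off $p$ and decays so fast at $p$ that the product is smooth and
vanishes at $p$. Now $L$ is a homoclinic loop, and every singularity in $Q$ other
than $p$ is hyperbolic.

We check (M2). A fine sequence in $Q$ that stays away from $L$ is also a fine
sequence for a Morse--Smale flow on $\mathbb S^2$, obtained by simplifying the
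field in a thin annulus around $L$ and outside $Q$. So it is traced. Otherwise,
prolong the $\xi_k$ to $\R$ and assume that $\xi_k(0)$ converges to a point of
$L$. The loop has arbitrarily thin trapping annuli for each direction of time, so
$\xi_k(\R)$ lies within $o(1)$ of $L$.

On $L\setminus\{p\}$ we have $\dot\theta>0$. Hence the lifted angle of $\xi_k$ is
increasing up to an error $o(1)$, and its infimum and supremum are each infinite
or within $o(1)$ of an integer. If both are close to the same integer, $p$ traces
the sequence. In the other cases there is an orbit within $o(1)$ of $L$ whose
angle has the same range up to $o(1)$. Depending on which bounds are finite, we
take a periodic orbit, an orbit from a source to a periodic orbit, an orbit from
a periodic orbit to a sink, or an orbit from a source to a sink with the required
number of turns. Matching by angle proves (M2).

For (M3), let $\xi_k$ run around $L$ forever, waiting at $p$ so that the times
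between successive crossings of $\theta=\frac12$ are alternately $k$ and $2k$. A
tracing orbit makes infinitely many turns in forward time. It therefore converges
to a periodic orbit, and its return times converge. This rules out strong
tracing.
\end{proof}

\begin{theorem}\label{t:space}
For every $n\ge3$ there is a model in $\R^n$ all of whose singularities in $Q$
are hyperbolic.
\end{theorem}

The flow passes through four consecutive cells. The first and third are rotating
versions of the slowed flow boxes of \cite{JOR}; the rotation turns their
singularities into periodic orbits. The second is a shear, which makes every pair
of long crossing times available. The fourth is a Cherry cell. Some pasts can
then be realized only by orbits that pass extremely close to its saddle, and such
orbits are too slow to trace strongly.

\begin{proof}
Put $m=n-2$. On $\mathbb S^n=(\mathbb C\times\R^m)\cup\{\infty\}$ consider the
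field $\dot w=(1+2\pi i)w$, $\dot z=z$, with source $R=0$ and sink $A=\infty$.
Where $w\ne0$, use the coordinates
\[
s=z/|w|\in\R^m,\qquad\theta=\arg w/2\pi\in\T,\qquad u=\log|(w,z)|.
\]
The field is then $\partial_\theta+\partial_u$. We modify it only in the interior
of $Q=\{|s|\le2,\ 0\le u\le4\}$. At the end we cut it off near a regular point
with $w=0$ and delete that point. This gives a compactly supported field on
$\R^n$ and does not affect the orbits near $Q$. Property (M1) holds with
$\partial^-$ and $\partial^+$ the faces $u=0$ and $u=4$. Let
$\Sigma_j=\{u=j\}$, with coordinates $(s,\theta)$.

\medskip\noindent\emph{The slow cells.}
Let $e_1$ be the first basis vector of $\R^m$, and put
\[
K=\{0\}\cup\{e^{-j}e_1:j\ge1\},\qquad
G(x)=e^{-x^2}\sin^2(\pi x)\bigl(\sin^2(x^2)+e^{-x^2}\bigr).
\]
Each derivative of $G$ decays faster than any exponential. Hence there is a
smooth $g\colon\R^m\to[0,1]$ with zero set $K$, equal to $1$ for $|s|\ge1$, such
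that $g(e^{-x}e_1)=G(x)$ for $x\ge1$. Let $\beta\colon[0,1]\to[0,1]$ be a smooth
bump function that equals $1$ only at $\frac12$, with $\beta''(\frac12)<0$. On
$0\le u\le1$ use the field
\[
\partial_\theta+\bigl(1-\beta(u)(1-g(s))\bigr)\partial_u,
\]
and on $2\le u\le3$ use its translate. The largest invariant set of the first
cell is $K\times\T\times\{\frac12\}$, a union of periodic orbits. An orbit
entering at $(s,\theta)$ crosses the cell in time
\[
T(s)=F(g(s))\in[1,\infty],\qquad
F(a)=\int_0^1\frac{du}{1-\beta(u)(1-a)}.
\]
If $s\notin K$, it leaves at $(s,\theta+T(s))$. The function $F$ is a decreasing
homeomorphism of $[0,1]$ onto $[1,\infty]$, and $F(a)$ is comparable to
$a^{-1/2}$.

\medskip\noindent\emph{The shear.}
Put $b(\theta)=\frac12+\frac16\cos2\pi\theta$. On $1\le u\le2$ add the field
$-b(\theta-u)\,s\cdot\partial_s$, multiplied by a bump function of $u$ with
integral one and by a cutoff in $s$ equal to $1$ for $|s|\le1$. The transition
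map $\Psi\colon\Sigma_1\to\Sigma_2$ satisfies
$\Psi(s,\theta)=(e^{-b(\theta)}s,\theta)$ for $|s|\le1$. As $0<b<1$,
\begin{equation}\label{e:shear}
\Psi(K\times\T)\cap(K\times\T)=\{0\}\times\T.
\end{equation}

\medskip\noindent\emph{The Cherry cell.}
In $3\le u\le4$ insert a Cherry cell, with sink $q$, whose ball is
\[
\Delta=\{|s-\kappa e_1|^2+\theta^2\le\kappa^2\}\subset\Sigma_3,\qquad
0<\kappa<\tfrac12.
\]
This ball meets $\{s=0\}$ only at the boundary point $(0,0)$. For each
$s\in K\setminus\{0\}$ consider two curves in $\Sigma_3$: the circle
$\{s\}\times\T$, and the image under the flow of the circle
$\{s\}\times\T\subset\Sigma_1$. The second is a smooth closed curve by
\eqref{e:shear}. These countably many curves lie in $\{s_1>0\}$, where
$\partial\Delta$ is the level set $(|s|^2+\theta^2)/2s_1=\kappa$. By Sard's
theorem we can fix $\kappa$ so that
\begin{equation}\label{e:transv}
\text{all these curves are transverse to }\partial\Delta.
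\end{equation}
The only singularities in $Q$ are the two hyperbolic ones of the Cherry cell.

Put $t(x)=T(e^{-x}e_1)$. When $W=\infty$, we read $[W-1,W+1]$ and $W+o(1)$ as
$\infty$.

\begin{claim}\label{c:osc}
Fix $0<c<1$ and $0<\ell<1-c$. If $W,W'\le\infty$ are large enough and not both
infinite, there is an interval $J$ of length $\ell$ with $W\in t(J)$ and
$[W'-1,W'+1]\subset t(J+c)$. Moreover, $\min J\to\infty$ as
$\min\{W,W'\}\to\infty$.
\end{claim}

\begin{proof}
Put $a_j=F(e^{-(j+2)^2})$ and $a_j'=F(e^{-2j^2})$. For large $j$ we have
$a_j'\ge a_{j+1}+2$. Also, each subinterval of $[j,j+1]$ of length $\ell$
contains a point with $\sin(x^2)=0$, where $G\le e^{-2j^2}$. Its middle third
contains a point with $\sin^2(x^2)=1$, where
$G\ge\sin^2(\pi\ell/3)\,e^{-(j+1)^2}\ge e^{-(j+2)^2}$. So the image of the
subinterval under $t$ contains $[a_j,a_j']$. It contains $[a_j,\infty]$ if the
subinterval contains $j$ or $j+1$. Choose $j$ with
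$a_j\le\min\{W,W'\}-1<a_{j+1}$. If $W\ge W'$, take $J=[j,j+\ell]$. Otherwise take
$J+c=[j+1-\ell,j+1]$.
\end{proof}

Each $\Sigma_j$ bounds a trapping region, and $\dot u=1$ near it. So a term of a
fine sequence crosses $\Sigma_j$ at most once, up to an error $o(1)$ in time and
position.

\begin{claim}\label{c:slow}
Let a fine sequence $\xi_k\colon\R\to\mathbb S^n$ cross one boundary of a slow
cell at points converging to $x=(s_*,\theta_*)$ with $s_*\in K$. Let
$W_k\le\infty$ be the total increase of $\theta$ along $\xi_k$ in the cell. Then
$W_k\to\infty$. If points $(s_k,\theta_k)$ of the same boundary converge to $x$
and $T(s_k)=W_k+o(1)$, then their orbits trace $\xi_k$ within the cell.
\end{claim}

\begin{proof}
The orbit of $x$ never crosses the cell, so $W_k\to\infty$. By
Lemma~\ref{l:isol}, the coordinate $s(\xi_k)$ is $\eta$-close to $K$ except
during a time $L$ at each end of the visit, and during that time it changes by
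$o(1)$. Since $K$ is compact and totally disconnected, $s(\xi_k)\to s_*$
uniformly in the cell. If $W_k$ is finite, $\xi_k$ and the chosen orbit therefore
both reach the other boundary at $(s_*,\theta_*\pm W_k)+o(1)$. So they are
$o(1)$-close during a time $L$ at each end. In between, both are close to the
periodic orbit with $s=s_*$, and their angles increase by the same amount up to
$o(1)$. We match them by angle.
\end{proof}

\begin{claim}\label{c:cherry}
Let $\xi_k$ be a fine sequence on $[0,\infty)$ with
$\xi_k(0)\to x\in\partial\Delta$. After passing to a subsequence, one of the sets
$\Int\Delta$, $\partial\Delta$, $\Sigma_3\setminus\Delta$ has the property that
any sequence in it converging to $x$ traces $\xi_k$.
\end{claim}

\begin{proof}
Either $\xi_k$ eventually stays in an isolating neighborhood of the saddle, and
we take $\partial\Delta$, or it makes a passage to a point $y$ on an unstable
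separatrix. In the second case $y$ lies in the basin of $q$ or of $A$, so it is
forward chain continuous. Points of $\Int\Delta$, respectively of
$\Sigma_3\setminus\Delta$, that converge to $x$ give exact passages to $y$. Apply
Lemma~\ref{l:pass}.
\end{proof}

We call the set given by this claim the \emph{target}.

\begin{claim}
Property (M2) holds.
\end{claim}

\begin{proof}
Prolong a fine sequence in $Q$ to $\R$. We may assume that all $\xi_k$ cross the
same sections among $\Sigma_0,\dots,\Sigma_3$, at points converging to
$x^j\in\Sigma_j$.

Suppose first that none is crossed. A sequence contained in a slow cell converges
to one periodic orbit, as in Claim~\ref{c:slow}, and is traced by it. A sequence
contained in $\{u>3\}$ is traced because the flow with the Cherry cell alone is
Morse--Smale.

Now suppose that some section is crossed. Call a slow cell \emph{active} if a
point $x^j$ on its boundary has $s\in K$. Points of $\Sigma_0$ are backward chain
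continuous, and points of $\Sigma_3\setminus\partial\Delta$ are forward chain
continuous. The shear and any inactive cell that is entered are crossed in
bounded time. It therefore suffices to find orbits that cross the sections at
points converging to the $x^j$ and satisfy two conditions:
\begin{enumerate}[(i)]
\item in each active cell, the crossing time is as required by
Claim~\ref{c:slow};
\item if $\Sigma_3$ is crossed and $x^3\in\partial\Delta$, the orbits meet the
target.
\end{enumerate}
If no cell is active, all four sections are crossed, and we choose points
converging to $x^3$, in the target if there is one.

\emph{One active cell.} Let $s_*\in K$ and $W_k$ be as in Claim~\ref{c:slow}. By
the intermediate value theorem there are $s_k\to s_*$ with $T(s_k)=W_k$. This
gives (i) and leaves the angle free. Suppose that (ii) must also be met. If
$s_*\ne0$, the orbits leaving the active cell through $\{s_k\}\times\T$ cut
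$\Sigma_3$ in curves converging to one of the curves in \eqref{e:transv}. By
transversality they meet each possible target at points converging to $x^3$. If
$s_*=0$, then $\Sigma_1$ and $\Sigma_2$ are not crossed, since otherwise both
cells would be active. So the active cell is the second one, $W_k=\infty$ and
$x^3=(0,0)$. We then take $s_k=e^{-k}e_1$. The circles $\{s_k\}\times\T$ meet
each possible target at points converging to $(0,0)$.

\emph{Two active cells.} By \eqref{e:shear}, $x^1=(0,\theta_*)$. Let $W_k$ and
$W_k'$ be the increases of $\theta$ in the two cells. If both are infinite, use
the orbit of $x^1$. Otherwise take a short arc $I\subset\T$ near $\theta_*$, and
choose $c$ and $\ell$ as in Claim~\ref{c:osc} with $[c-\ell,c+\ell]\subset b(I)$.
For large $k$, take $J$ from that claim and $x_k\in J$ with $t(x_k)=W_k$. Then
$x_k+b(I)\supset J+c$. So, as $\theta$ runs through $I$, the orbit of
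$(e^{-x_k}e_1,\theta)\in\Sigma_1$ has first crossing time $W_k$, while its second
crossing time $t(x_k+b(\theta))$ covers $[W_k'-1,W_k'+1]$. Let $I$ shrink to
$\theta_*$ slowly with $k$. We obtain arcs in $\Sigma_1$, converging to $x^1$, on
which the first time equals $W_k$ and the second has range exactly
$[W_k'-1,W_k'+1]$. This gives (i).

If (ii) must also be met, then $W_k'$ is finite and $x^3=(0,0)$. Thus
$\theta_*+W_k'=n_k+o(1)$ with $n_k\in\Z$. The arcs arrive in $\Sigma_3$ at points
with $s=\lambda e_1$, where $0<\lambda\le\lambda_k\to0$, and their lifted arrival
angles cover $[n_k-\frac12,n_k+\frac12]$. Choose a subarc on which this angle
runs from $n_k$ to $n_k+\sqrt{\lambda_k}$ and stays between these values. Its
first endpoint lies in $\Int\Delta$. Its second lies outside $\Delta$, because
$\lambda_k>2\kappa\lambda$. So the subarc meets the target, and on it the second
crossing time is $W_k'+o(1)$.
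\end{proof}

\begin{claim}
Property (M3) holds.
\end{claim}

\begin{proof}
Let $C$ and $C'$ be the periodic orbits with $s=0$ in the first and second slow
cell. Fix $d_k\in\Int\Delta$ converging to $(0,0)$. For $S>0$ define a
pseudo-orbit $\xi_{k,S}$ in $Q$ as follows. It follows an orbit from $C$ to $C'$
and stays close to $C'$ for time at least $S$. It then moves to the orbit of
$(0,0)\in\Sigma_3$, which is backward asymptotic to $C'$. On reaching $\Sigma_3$
it moves to $d_k$, and follows the orbit of $d_k$ to $q$. We can make its error
tend to zero with $k$, uniformly in $S$.

Fix a small $\eps>0$, such that in particular
$\overline{B_{2\eps}(q)}\subset W^s(q)$, and fix a large $k$. Suppose that
$\xi_{k,S}$ is strongly $\eps$-traced for arbitrarily large $S$. The tracing
orbit stays near $C$ in the past, so it crosses $\Sigma_2$ in $\Psi(K\times\T)$.
It takes time at least $S/2$ to cross the second slow cell. By \eqref{e:shear},
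its $s$-coordinate there tends to $0$ as $S\to\infty$. Hence its crossing points
$y_S\in\Sigma_3$ accumulate at a point $y$ with $s=0$.

On the other hand, strong tracing makes the orbit of $y_S$ enter $B_{2\eps}(q)$
within a time that depends on $k$ but not on $S$. So $y\in W^s(q)$, that is,
$y\in\Int\Delta$. This is impossible, as $\Int\Delta$ misses $\{s=0\}$. Choosing
$S$ large for each $k$ gives the required fine sequence.
\end{proof}

This completes the proof of Theorem~\ref{t:space}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By \cite{Ko}, a field with oriented but without standard shadowing has a zero.
Hence so does every uniform limit of such fields.

Conversely, let $X$ have a zero. We may assume that $X$ is smooth and that the
zero is the origin of a chart. Let $V$ be the model from Theorem~\ref{t:plane} or
\ref{t:space}, and let $\chi_0$ be a cutoff equal to $1$ near $\supp V$. The
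fields
\[
(1-\chi_0(x/r))X(x)+rV(x/r)
\]
converge to $X$ boundedly as $r\to0$, because $X(x)=O(|x|)$. Fix one of them,
$X_0$, close to $X$. We keep the notation $Q,\Lambda,A,R,\partial^\pm$ for the
copy of the model in $X_0$.

By (M1), $Q\setminus\Lambda\subset W^s(A)\cup W^u(R)$. So there are compact sets
$F_+\subset W^s(A)$ and $F_-\subset W^u(R)$, containing $\partial^+$ and
$\partial^-$ respectively, such that $F=F_-\cup Q\cup F_+$ is a neighborhood of
$R\cup Q\cup A$. Let $\chi$ be a cutoff supported in $\Int F$ and equal to $1$
near $R\cup Q\cup A$. By Theorem~\ref{B} choose a smooth structurally stable $Y$
close to $X_0$, and put
\[
Z=\chi X_0+(1-\chi)Y.
\]
Then $\|Z-X_0\|_\mu$ is as small as we wish. Since $Z=X_0$ near $A\cup R$, and
compact orbit segments depend continuously on the field in the $C^0$ topology,
the sets $F_\pm$ remain in the respective basins for $Z$. Since $Z=X_0$ near $Q$,
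properties (M1)--(M3) hold for $Z$. In particular, $Z$ does not have standard
shadowing. Its singularities lie in $Q$, in $A\cup R$, or outside $F$, where
$Z=Y$. This gives (a) and (b).

It remains to trace a subsequence of a given fine sequence
$\xi_k\colon\R\to M$ for $Z$. Suppose first that, after shifting time, $\xi_k(0)$
converges to a point of $\Lambda$. Let $I_k\ni0$ be the maximal interval on which
$\xi_k$ lies in $Q$. By (M2) the sequence is traced on $I_k$. If the right
endpoints of the $I_k$ are finite, their images converge to a point of
$\partial Q$ whose backward orbit stays in $Q$. Its forward orbit must leave $Q$,
so this point lies in $W^s(A)$ and is forward chain continuous. The tracing thus
extends to all later times. Left endpoints are treated symmetrically.

Otherwise the $\xi_k$ avoid an open neighborhood $U$ of $\Lambda$. Enlarge
$F_\pm$ to compact subsets of the two basins that cover $Q\setminus U$, and put
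\[
b_k=\inf\{t:\xi_k(t)\in F_+\},\qquad a_k=\sup\{t\le b_k:\xi_k(t)\in F_-\}.
\]
If $b_k=-\infty$ along a subsequence, then $\xi_k(\R)$ lies within $o(1)$ of $A$,
and $A$ traces it. If $a_k=+\infty$, the same holds for $R$. In the remaining
case, $\xi_k$ avoids $F$ on $(a_k,b_k)$. There it is a fine sequence for $Y$, and
it is traced by $Y$-orbit segments that miss $\supp\chi$. These are also
$Z$-orbit segments. At finite endpoints the tracing extends by chain continuity.
So $Z$ has oriented shadowing.
\end{proof}

A closed connected manifold carries a field without zeros exactly when its Euler
characteristic vanishes. We obtain the following.

\begin{corollary}
Let $\dim M\ge2$. The $C^\infty$ fields with oriented but without standard
shadowing are $\|\cdot\|_\mu$-dense among all $C^1$ fields on $M$ if and only if
the Euler characteristic of $M$ is nonzero.
\end{corollary}

\section{Surface Flows with Finitely Many Singularities}\label{s:surfaces}

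In this section $\phi$ is a continuous flow on a closed surface, with oriented
shadowing and finitely many singularities. Call a singularity a \emph{saddle} if
it is Lyapunov stable in neither direction of time. We use the
Poincar\'e--Bendixson theory for continuous flows \cite{Ha} and local
cross-sections \cite{Wh}.

If $D$ is a compact isolating neighborhood of a singularity and
$O^+(x)\cup O^-(y)\subset\Int D$ with $x,y$ regular, then there is an exact
passage from $x$ to $y$. To see this, trace the pseudo-orbits that follow $x$
towards the singularity and then move to the orbit of $y$. The first lemma is
close to \cite[Theorem~1.1]{Mu2}.

\begin{lemma}\label{l:saddle}
A saddle $p$ has an isolating neighborhood $D$ that is a closed disc. Each of
$W^s(p)\setminus\{p\}$ and $W^u(p)\setminus\{p\}$ consists of one or two orbits.
\end{lemma}

\begin{proof}
Choose a disc $D$ around $p$ with no other singularity, so small that, in each
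direction of time, orbits starting arbitrarily near $p$ reach a fixed distance
from $D$. A periodic orbit in $D$ would surround $p$ and prevent this, so there
is none.

Suppose that $D$ contains a homoclinic loop, and let $z$ lie in the invariant
open disc that it bounds. By Poincar\'e--Bendixson, $p\in\omega(z)$. So a fine
sequence runs from $z$ to $p$ and then away from $D$, and it cannot be traced.
Thus there is no such loop. By Poincar\'e--Bendixson again, $\{p\}$ is the
largest invariant subset of $D$.

The first exit points from $D$ of orbits starting ever closer to $p$ accumulate
on $W^u(p)\setminus\{p\}$. So this set is nonempty, and likewise
$W^s(p)\setminus\{p\}$. Suppose that the latter contains three orbits. Their
terminal arcs from $\partial D$ to $p$ cut $\Int D$ into three sectors. A regular
point $y$ with $O^-(y)\subset\Int D$ lies in one of them. Choose $x$ on the arc
that does not bound this sector, with $O^+(x)\subset\Int D$. An exact passage
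from $x$ to $y$ must meet one of the arcs, and then cannot leave it. This is a
contradiction. The proof for $W^u(p)$ is symmetric.
\end{proof}

Let $D^-$ be the set of points whose backward orbit stays in $D$. It is the union
of one or two compact arcs, each consisting of $p$ and a half-orbit. In the next
two lemmas, $x$ and $y$ are regular points with
$O^+(x)\cup O^-(y)\subset\Int D$.

\begin{lemma}\label{l:sep}
The point $y$ is forward chain continuous, and the closure of $O^+(y)$ contains
no saddle. The symmetric statement holds for $x$.
\end{lemma}

\begin{proof}
Let $\xi_k$ be a fine sequence on $[0,\infty)$ with $\xi_k(0)\to y$, and precede
it by the past of $y$. The tracing points converge to $y$ and lie in $D^-$, so
they have the form $\phi_{t_k}(y)$ with $t_k\to0$. Hence $y$ itself traces
$\xi_k$. In particular $y$ traces the orbits of any points $z_k\to y$. Composing
the reparametrizations proves chain continuity.

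Suppose that $\omega(y)$ contains a saddle $q$. The orbit of $y$ traces
pseudo-orbits that follow it to $q$ and stay there. So it converges to $q$. It
also traces pseudo-orbits that follow it to $q$ and then reach a fixed regular
point of $W^u(q)$. This contradicts the convergence.
\end{proof}

\begin{lemma}\label{l:times}
For all $S_k\to\infty$ there is an exact passage from $x$ to $y$ whose lengths
are $S_k$ for large $k$.
\end{lemma}

\begin{proof}
Take a compact local cross-section $\Sigma$ through $y$ with
$\Sigma\cap D^-=\{y\}$ and $\Sigma\cap\overline{O^+(x)}=\emptyset$. Consider the
closed set
\[
\Gamma=\{(z,t):t\ge0,\ \phi_{[0,t]}(z)\subset D,\ \phi_t(z)\in\Sigma\}.
\]
If $(z_k,t_k)\in\Gamma$ and $z_k\to x$, then $t_k\to\infty$ and
$\phi_{t_k}(z_k)\to y$. These segments form an exact passage, and they lie in
$\Int D$ for large $k$. Hence, over a small neighborhood of $x$, the set $\Gamma$
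is locally the graph of a continuous function $t(z)$.

Since an exact passage exists, $\Gamma$ contains points $(z,t_0)$ with $z$
arbitrarily close to $x$. Join $z$ to $x$ by a short path and lift it to
$\Gamma$, starting at $(z,t_0)$. The lift cannot be completed, because no point
of $\Gamma$ lies over $x$. As $\Gamma$ is closed, $t$ is unbounded along the
maximal lift. So it takes every value $t\ge t_0$ at points near $x$. A diagonal
choice finishes the proof.
\end{proof}

The last lemma is due in substance to Komuro \cite{Ko} and Murakami \cite{Mu1};
see also \cite[Section~4]{JOR}. We include a short proof of the form we need.

\begin{lemma}\label{l:straight}
Let $\xi_k$ be a fine sequence on $[0,\infty)$ that stays at a fixed distance
from the saddles, with $\xi_k(0)$ converging to a regular point. If the points
$z_k$ trace $\xi_k$, they trace it strongly.
\end{lemma}

\begin{proof}
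Let $h_k$ be the reparametrizations, and fix $\eps>0$. The sequence stays away
from each backward Lyapunov stable singularity, since otherwise $z_k$ would
converge to it. So there is $\eta>0$ such that, for large $k$, any singularity
that $\xi_k$ approaches within $\eta$ is forward stable, and the forward orbits
from its $2\eta$-neighborhood stay in its $\eps/4$-neighborhood. Let $Z$ be the
compact set of points at distance at least $\eta$ from all singularities. Choose
$\tau>0$ so that no point of $Z$ has period at most $2\tau$, and no point of $M$
moves by more than $\eps/4$ in time $2\tau$.

If $\xi_k(t_k)\to z\in Z$, we claim that
$r_k:=h_k(t_k+\tau)-h_k(t_k)\to\tau$. If $r_k\ge2\tau$ infinitely often, tracing
gives $\phi_{2\tau}(z)=\phi_s(z)$ for some $s\in[0,\tau]$, which is excluded. So
each limit $r$ of the $r_k$ lies in $[0,2\tau]$ and satisfies
$\phi_r(z)=\phi_\tau(z)$. Thus $r=\tau$.

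Let $i_k\le\infty$ be the first $i\ge0$ with $\xi_k(i\tau)\notin Z$. Replace
$h_k$ by its affine interpolation at the multiples of $\tau$ up to $i_k\tau$, and
continue with slope one. By the claim, the slopes tend to one uniformly. Up to
time $i_k\tau$ the tracing error grows by at most $\eps/4$. Afterwards both
curves stay within $\eps/4+o(1)$ of one singularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Assume oriented shadowing, and let $\xi_k\colon\R\to M$ be a fine sequence. We
find a strongly traced subsequence.

Suppose first that the $\xi_k$ stay at a fixed distance from the saddles. Either
they converge uniformly to a singularity, which traces them strongly, or we may
shift time so that $\xi_k(0)$ converges to a regular point. In the second case
apply oriented shadowing, and then Lemma~\ref{l:straight} in both directions of
time.

Otherwise we may assume that $\xi_k(0)$ converges to a saddle $p$. Take $D$ from
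Lemma~\ref{l:saddle} and a smaller closed disc $D'\subset\Int D$ around $p$. Let
$a_k<0<b_k$ be the endpoints of the maximal interval around $0$ on which $\xi_k$
lies in $D'$. If both are finite, this part of the sequence is a passage between
points $x,y\in\partial D'$. By Lemmas~\ref{l:times} and \ref{l:pass}, an exact
passage of the same length traces it with $h(t)=t$. If only $a_k$, only $b_k$, or
neither is finite, use instead the orbit of $x$, the orbit of $y$, or $p$. By
Lemma~\ref{l:sep}, the same orbits trace $\xi_k$ after time $b_k$ and before time
$a_k$, and these parts stay at a fixed distance from the saddles.
Lemma~\ref{l:straight} makes the tracing strong there. Hence $\phi$ has standard
shadowing. The converse is immediate.
\end{proof}

\section{Questions and further directions}

Theorem~\ref{A} identifies the closure of the set of counterexamples for every
modulus weaker than the Lipschitz one. We have not determined the $C^1$-closure.
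By Theorem~\ref{C}, on a surface every field in it has a degenerate zero.

\begin{question}
Which vector fields are $C^1$-limits of fields with oriented but without standard
shadowing?
\end{question}

The model of Theorem~\ref{t:space} moves all the degeneracy from the
singularities to the periodic orbits.

\begin{question}
Do the two shadowing properties agree for smooth flows on closed three-manifolds
whose singularities and periodic orbits are all hyperbolic?
\end{question}

\end{document}
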